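# The order of magnitude of the rank of powers of quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Waring rank of every power of every quadratic form up to an absolute constant. The rank of $(x_1^2+\dots+x_n^2)^s$ lies between the catalecticant bound $\binom{n+s-1}{s}$ and $C\binom{n+s-1}{s}$, where $C$ depends neither on $n$ nor on $s$. The decompositions have real points and real coefficients. Hence the classical lower bounds for cubature formulas with real weights, on spheres and for radial densities, are sharp up to an absolute constant in all dimensions and degrees. For fixed $s$, we also show that the rank equals $\binom{n+s-1}{s}+O(n^{s-2})$.

## 1. Introduction

Let $f\in\mathbb C[x_1,\dots,x_n]$ be a form of degree $d$. Its *Waring rank* $\operatorname{rk}f$ is the least number of linear forms whose $d$-th powers have $f$ in their linear span. For real $f$, allowing only real linear forms and real coefficients, of either sign, gives the *real rank* $\operatorname{rk}_{\mathbb R}f$.

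A complex quadratic form of rank $n$ is equivalent to $q_n=x_1^2+\dots+x_n^2$. The middle catalecticant matrix of $q_n^s$ is invertible, so
$$
\operatorname{rk}(q_n^s)\ \ge\ T_{n,s}:=\binom{n+s-1}{s}.
$$
In this paper we prove that this bound always has the correct order of magnitude.

### 1.1. Waring rank and cubature formulas

The lower bound is due to B. Reznick [Rez92], who also showed that it is attained for $n=2$. It is the exact border rank for $n=3$, by C. Flavi [Fla23a]. It is the exact cactus rank for every $n$, by G. Kapustka, M. Kapustka and K. Ranestad [KKR24].

Less is known about the Waring rank. Extending a formula of A. H. Stroud [Str67], C. Flavi proved in [Fla24] that $\operatorname{rk}(q_n^2)\le T_{n,2}+1$ for $n\neq8$. In [Fla23b] he obtained a general upper bound, whose leading term for fixed $s$ is $2^{s-1}\binom ns$. It shows that $q_n^s$ has subgeneric rank when $n>(2s-1)^2$, which partially answers a question of J. Buczyński, K. Han, M. Mella and Z. Teitler [BHMT18, section 4.5]. For fixed $n$ and large $s$, it is conjectured at the end of [Fla24] that the rank is supergeneric.

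Real decompositions of $q_n^s$ correspond to antipodal cubature formulas of degree $2s+1$ on the sphere. Under this correspondence, the catalecticant bound becomes the bound of P. Delsarte, J.-M. Goethals and J. J. Seidel [DGS77]. A. Hinrichs and E. Novak [HN07] gave nearly minimal formulas of degrees $5$ and $7$ in high dimension. T. Dillon [Dil25] constructed formulas with real weights and $O_s(n^s)$ nodes for every $s$. None of these results bounds the ratio $\operatorname{rk}(q_n^s)/T_{n,s}$ by a constant when $n$ and $s$ grow together.

### 1.2. Powers of quadratic forms

Our main result is the following (see Theorem 4.1).

**Theorem.** *There is an absolute constant $C$ such that, for all $n,s\ge1$,*
$$
T_{n,s}\ \le\ \operatorname{rk}(q_n^s)\ \le\ \operatorname{rk}_{\mathbb R}(q_n^s)\ \le\ C\,T_{n,s}.
$$

In particular, the border rank, the cactus rank, the Waring rank and the real rank of $q_n^s$ agree up to an absolute constant. The theorem also gives the order of magnitude of minimal cubature formulas with real weights on spheres, and its proof does the same for the Gaussian measure and the ball (Corollary 4.2). Moreover, in sufficiently many variables the rank is subgeneric for all $s\ge2$, so the conjecture above fails (Corollary 4.3).

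For a fixed exponent we obtain a more precise estimate (see Theorem 4.4). It extends to every $s$ the bounded excess found in [Fla24] for $s=2$.

**Theorem.** *For every fixed $s\ge 3$, we have $\operatorname{rk}(q_n^s)=T_{n,s}+O_s(n^{s-2})$ as $n\to\infty$.*

The difficult range of the main theorem is that in which $s$ is much larger than $n$. There, we first construct $O(T_{n,s})$ points which reproduce $q_n^s$ correctly, except in terms where $x_1$ or $x_2$ has degree at least a large multiple of $s/n$. The error is still invariant under the orthogonal group of the other variables. We can therefore repeat the construction with $x_3,x_4$, and so on. The numbers of points needed at the successive steps are bounded by a geometric series.

Several ingredients have classical models:

- Combinations of lattices in simplices of different sizes appear in the formulas of A. Grundmann and H. M. Möller [GM78].
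- Unions of product grids go back to S. A. Smolyak [Smo63].
- Dehomogenizing with respect to a variable of small exponent is how minimal decompositions of monomials arise [CCG12].
- The correction used in Lemma 3.3 is a formal Edgeworth expansion. The forms $H_d$ appearing there are Hermite polynomials, similar to the twisted powers of [FJM24].

We do not determine the exact rank, and the constant we obtain, $C=10^{400}$, is very large. Our coefficients have both signs. This cannot be avoided: for positive coefficients, the bound of V. A. Yudin [Yud97] exceeds $T_{n,s}$ by a factor exponential in $n$ when $s$ is large.

## 2. Preliminaries

Section 2.1 records the lower bound and some identities for the numbers $T_{n,s}$. Section 2.2 explains how sums of exponentials produce sums of powers.

### 2.1. The catalecticant bound

The following is the only result from the literature on $q_n^s$ that we use.

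**Proposition 2.1** ([Rez92]; see also [Fla24, section 3]). *The middle catalecticant matrix of $q_n^s$ has rank $T_{n,s}$. Hence the border rank and the Waring rank of $q_n^s$ are at least $T_{n,s}$.*

We will need the elementary relations
$$
\frac{T_{n,k-1}}{T_{n,k}}=\frac{k}{n+k-1},\qquad
\frac{T_{n-1,k}}{T_{n,k}}=\frac{n-1}{n+k-1},\qquad
\sum_{i=0}^kT_{n,i}=T_{n+1,k},
\tag{2.1}
$$
and
$$
\frac{T_{n,2k}}{T_{n,k}}=\prod_{i=1}^{n-1}\frac{2k+i}{k+i}\le2^{n-1}.
\tag{2.2}
$$

### 2.2. Sums of exponentials

We work with real formal power series in $\mathbf y=(y_1,\dots,y_m)$. The symbol $\mathcal O(k)$ stands for a series all of whose terms have total degree at least $k$. For a finite set $Y\subset\mathbb R^m$, let $E(Y)$ be the real span of the series $e^{\mathbf a\cdot\mathbf y}$ with $\mathbf a\in Y$.

**Definition 2.2.** Let $f$ be a real form of degree $d$, and let $I\ge0$. The set $Y$ *represents $f$ with precision $I$* if $E(Y)$ contains a series of the form $f+\mathcal O(d+I+1)$.

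The forms of a given degree that $Y$ represents with a given precision form a vector space.

**Lemma 2.3.** *Suppose that $Y$ represents a form $f$ of degree $d$ with precision $I$.*

1. *The form $f$ is a real linear combination of the powers $(\mathbf a\cdot\mathbf y)^d$ with $\mathbf a\in Y$.*
2. *If $v$ is a new variable and $0\le k\le I$, then $v^kf$ is a real linear combination of the powers $(v+\mathbf a\cdot\mathbf y)^{d+k}$ with $\mathbf a\in Y$.*
3. *If $Y'$ represents a form $f'$ in a disjoint set of variables with precision $I$, then $Y\times Y'$ represents $ff'$ with precision $I$.*

*Proof.* Let $F=f+\mathcal O(d+I+1)$ belong to $E(Y)$. For (1), take the component of degree $d$ of $F$. For (2), take the component of degree $d+k$ of $e^vF$, which equals $v^kf/k!$. For (3), multiply $F$ by the corresponding series for $f'$. ∎

**Remark 2.4.** Let $\eta_1,\dots,\eta_m$ be series without constant term and with linearly independent linear parts. They form a system of formal coordinates. So every series agrees, up to $\mathcal O(D+1)$, with a polynomial of degree at most $D$ in $\eta_1,\dots,\eta_m$.

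**Lemma 2.5.** *Let $d+I\le D$. The set*
$$
B_{m,D}=\{\beta\in\mathbb N^m:|\beta|\le D\},
$$
*which has $T_{m+1,D}$ points, represents every real form of degree $d$ in $m$ variables with precision $I$. The same holds for each of its translates. In particular, $\{1,\dots,L\}$ represents $y^d$ with precision $I$ whenever $d+I<L$.*

*Proof.* The space $E(\mathbf a+B_{m,D})$ consists of the products of $e^{\mathbf a\cdot\mathbf y}$ with polynomials of degree at most $D$ in the series $e^{y_i}-1$. Given a form $f$, apply Remark 2.4 to $e^{-\mathbf a\cdot\mathbf y}f$. ∎

## 3. Decompositions from the regular simplex

In section 3.1 we use sums of vertices of a regular simplex to obtain a first upper bound, which suffices for $s\le n$. In section 3.2 we construct the sets of points needed for larger exponents.

### 3.1. A first upper bound

Let $m\ge1$ and $Q=y_1^2+\dots+y_m^2$. Let $\mathbf w_0,\dots,\mathbf w_m\in\mathbb R^m$ be the vertices of a regular simplex centered at the origin, scaled so that $\sum_i(\mathbf w_i\cdot\mathbf y)^2=2(m+1)Q$. Put
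$$
\xi_i=e^{\mathbf w_i\cdot\mathbf y},\qquad
\phi=\frac{\xi_0+\dots+\xi_m}{m+1}=1+Q+\mathcal O(3),\qquad
U=\log\phi=Q+\mathcal O(3).
$$
For $k\ge0$, let
$$
\Delta_k=\Bigl\{\sum_i\beta_i\mathbf w_i:\ \beta\in\mathbb N^{m+1},\ |\beta|=k\Bigr\}.
$$
This set has $T_{m+1,k}$ points, and $E(\Delta_k)$ is the space of forms of degree $k$ in $\xi_0,\dots,\xi_m$. In particular, $\phi^k\in E(\Delta_k)$.

For $X\subset\mathbb R^n$, we write $\langle X\rangle$ for the real span of the powers $(\mathbf a\cdot\mathbf x)^{2s}$ with $\mathbf a\in X$. We will decompose simultaneously all the forms in the space
$$
\mathcal Z_{n,s}=\operatorname{span}_{\mathbb R}\bigl\{x_1^{2i}(x_2^2+\dots+x_n^2)^{s-i}:\ 0\le i\le s\bigr\},
$$
which contains $q_n^s$.

**Proposition 3.1.** *For $n\ge2$ there is a set $X\subset\mathbb R^n$ of points with positive first coordinate such that $\mathcal Z_{n,s}\subseteq\langle X\rangle$ and*
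$$
|X|\le\Bigl(1+\frac{s}{n-1}\Bigr)\Bigl(1+\frac{2s}{n-1}\Bigr)T_{n,s}.
$$

*Proof.* Take $m=n-1$ and $\mathbf y=(x_2,\dots,x_n)$, and let
$$
X=\bigcup_{k=0}^s\{1,\dots,2(s-k)+1\}\times\Delta_k.
$$
The series $(\phi-1)^{s-i}$ shows that $\Delta_0\cup\dots\cup\Delta_{s-i}$ represents $Q^{s-i}$ with precision $0$. By Lemma 2.5, the set $\{1,\dots,2i+1\}$ represents $x_1^{2i}$ with precision $0$. The product of these two sets lies in $X$, so Lemma 2.3 gives $x_1^{2i}Q^{s-i}\in\langle X\rangle$.

Put $\theta=s/(n+s-1)$. By (2.1),
$$
|X|\le\sum_{i=0}^s(2i+1)T_{n,s-i}\le T_{n,s}\sum_{i\ge0}(2i+1)\theta^i=\frac{1+\theta}{(1-\theta)^2}\,T_{n,s},
$$
which is the stated bound. ∎

### 3.2. Simplices placed along a parabola

For large $s$, Proposition 3.1 loses a factor of order $(s/n)^2$. To remove it, we need sets in $\mathbb R^{m+1}$ with only two copies of each simplex $\Delta_k$, and they must have positive precision. The first observation is that $\phi^k$ can be corrected without adding points.

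**Lemma 3.2.** *For every series $G(\mathbf y)$ and every $K\ge0$, there is a series $\widetilde G=G+\mathcal O(K+1)$ such that $\phi^k\widetilde G\in E(\Delta_k)$ for all $k\ge K$.*

*Proof.* For $1\le i\le m$, let $\eta_i=\xi_i/\phi-1=\mathbf w_i\cdot\mathbf y+\mathcal O(2)$. By Remark 2.4, we can take for $\widetilde G$ a polynomial of degree at most $K$ in the $\eta_i$. If $|\beta|\le K\le k$, then
$$
\phi^k\prod_i\eta_i^{\beta_i}=\phi^{k-|\beta|}\prod_i(\xi_i-\phi)^{\beta_i}
$$
is a form of degree $k$ in $\xi_0,\dots,\xi_m$. ∎

Let $z$ be a new variable. Define
$$
H_d(z,u)=\sum_{i=0}^d\frac{z^{2i}u^{d-i}}{(2i)!\,(d-i)!}\quad(d\ge0),\qquad H_d=0\quad(d<0).
$$
Then
$$
\cosh(\sqrt k\,z)\,e^{ku}=\sum_{d\ge0}k^dH_d(z,u),\qquad
H_d(z,u+u')=\sum_{l\ge0}\frac{u'^{\,l}}{l!}H_{d-l}(z,u).
\tag{3.1}
$$
Note that $H_d(z,U)=\mathcal O(2d)$. For integers $j\ge0$ and $b\ge1$, set
$$
Y_{m,j,b}=\bigl\{(\pm\sqrt k,\mathbf a):\ 8b\le k\le j+9b,\ \mathbf a\in\Delta_k\bigr\}\subset\mathbb R^{1+m},
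$$
where the first coordinate corresponds to $z$. By (2.1),
$$
|Y_{m,j,b}|\le2\,T_{m+2,\,j+9b}.
\tag{3.2}
$$

**Lemma 3.3.** *Let $0\le d\le j$ and $0\le a<b$. Then $Y_{m,j,b}$ represents the form $Q^aH_{d-a}(z,Q)$, of degree $2d$, with precision $2b$.*

*Proof.* Write $Y=Y_{m,j,b}$, and let $0\le d'\le j$. The index $k$ in the definition of $Y$ takes $j+b+1$ distinct values. So there are real numbers $\lambda_k$ with $\sum_k\lambda_kk^i=\delta_{i,d'}$ for $0\le i\le j+b$. By (3.1),
$$
\sum_k\lambda_k\cosh(\sqrt k\,z)\,\phi^k=H_{d'}(z,U)+\mathcal O(2j+2b+2).
$$
Given a series $G(\mathbf y)$, multiply this identity by the series $\widetilde G$ of Lemma 3.2, with $K=8b$. The left side then lies in $E(Y)$. Hence $E(Y)$ contains a series
$$
G\,H_{d'}(z,U)+\mathcal O(2d'+8b+1)+\mathcal O(2j+2b+2).
\tag{3.3}
$$

The second identity of (3.1) gives
$$
Q^aH_{d-a}(z,Q)=\sum_{l\ge0}\frac{Q^a(Q-U)^l}{l!}\,H_{d-a-l}(z,U).
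$$
Since $Q-U=\mathcal O(3)$, the term of index $l$ is $\mathcal O(2d+l)$. The terms with $l>2b$ are therefore $\mathcal O(2d+2b+1)$.

To each nonzero term with $l\le2b$ we apply (3.3), with $d'=d-a-l\ge d-3b$. Then $2d'+8b+1\ge2d+2b+1$, so both errors in (3.3) are $\mathcal O(2d+2b+1)$. Summing over $l$ proves the statement. ∎

**Proposition 3.4.** *Let $0\le h\le d\le j$ and $h<b$. Then $Y_{m,j,b}$ represents with precision $2b$ a form*
$$
z^{2h}Q^{d-h}+\sum_{b\le i\le d}c_i\,z^{2i}Q^{d-i},\qquad c_i\in\mathbb R.
$$

*Proof.* Write $(t)_a=t(t-1)\cdots(t-a+1)$. Then
$$
Q^aH_{d-a}(z,Q)=\sum_{i=0}^d(d-i)_a\,\frac{z^{2i}Q^{d-i}}{(2i)!\,(d-i)!}.
$$
The polynomials $i\mapsto(d-i)_a$ with $0\le a<b$ span the polynomials of degree less than $b$. By Lemma 3.3, the set $Y_{m,j,b}$ therefore represents
$$
\sum_{i=0}^dp(i)\,\frac{z^{2i}Q^{d-i}}{(2i)!\,(d-i)!}
$$
with precision $2b$, for every real polynomial $p$ of degree less than $b$. Choose $p$ vanishing on $\{0,\dots,b-1\}\setminus\{h\}$, with $p(h)=(2h)!\,(d-h)!$. ∎

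The unwanted terms in Proposition 3.4 are divisible by $z^{2b}$, and they depend on $\mathbf y$ only through $Q$. These two properties allow us to iterate.

## 4. Estimates of the rank

We prove the main theorem in section 4.1 and derive its consequences in section 4.2. Section 4.3, which is independent of these, treats a fixed exponent.

### 4.1. A uniform bound

**Theorem 4.1.** *Let $C=10^{400}$. For all $n\ge2$ and $s\ge1$ there is a set $X\subset\mathbb R^n$ of points with positive first coordinate such that $\mathcal Z_{n,s}\subseteq\langle X\rangle$ and $|X|\le C\,T_{n,s}$. In particular,*
$$
T_{n,s}\le\operatorname{rk}(q_n^s)\le\operatorname{rk}_{\mathbb R}(q_n^s)\le C\,T_{n,s}.
$$

For $n=1$ these inequalities are trivial.

*Proof.* The lower bound is Proposition 2.1.

If $s\le n$, Proposition 3.1 gives a set with at most $15\,T_{n,s}$ points. If $n<1000$, take $X=\{1\}\times B_{n-1,2s}$. By Lemmas 2.3 and 2.5, the space $\langle X\rangle$ contains every real form of degree $2s$, and $|X|=T_{n,2s}\le2^{999}T_{n,s}$ by (2.2).

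From now on, let $s\ge n\ge1000$, and put
$$
b=\Bigl\lceil\frac{100s}{n}\Bigr\rceil,\qquad S=s+9b,\qquad P=\Bigl\lfloor\frac{n-2}{4}\Bigr\rfloor.
$$
Then
$$
100\le\frac{bn}{s}\le101,\qquad S\le2s,\qquad n-2P-1\ge\frac n2.
\tag{4.1}
$$
All representations in the rest of the proof have precision $2b$.

*Step 1: the spaces of errors.* Write $Q_r=x_{r+1}^2+\dots+x_n^2$. For $0\le p\le P$, call $\alpha\in\mathbb N^{2p}$ *admissible* if $|\alpha|\le s$ and
$$
\max(\alpha_{2i-1},\alpha_{2i})\ge b\qquad\text{for } i=1,\dots,p.
$$
Put $\mathbf x^{2\alpha}=x_1^{2\alpha_1}\cdots x_{2p}^{2\alpha_{2p}}$. Let $V_p$ be the real span of the forms $\mathbf x^{2\alpha}Q_{2p}^{s-|\alpha|}$ with $\alpha$ admissible. For $p<P$, let $W_p$ be the real span of the forms
$$
\mathbf x^{2\alpha}\,x_{2p+1}^{2g}\,x_{2p+2}^{2h}\,Q_{2p+2}^{\,s-|\alpha|-g-h},
\tag{4.2}
$$
where $\alpha\in\mathbb N^{2p}$ is admissible, $g,h\ge0$ and $|\alpha|+g+h\le s$. Expanding the powers of the quadrics gives
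$$
\mathcal Z_{n,s}\subseteq W_0,\qquad V_p\subseteq W_p\quad(p<P).
\tag{4.3}
$$

The *type* of $\alpha$ is the vector $\gamma$ with entries $\gamma_i=\lfloor\alpha_i/b\rfloor$. Let $\Gamma_p$ be the set of types of admissible vectors in $\mathbb N^{2p}$. If $\gamma\in\Gamma_p$, then $(\gamma_{2i-1},\gamma_{2i})\ne(0,0)$ for every $i$. For such $\gamma$, put
$$
j_\gamma=s-b|\gamma|\ge0,\qquad G_\gamma=\prod_{i=1}^{2p}\{1,\dots,2b(\gamma_i+2)\}\subset\mathbb R^{2p}.
$$
If $\alpha$ has type $\gamma$, then $s-|\alpha|\le j_\gamma$ and $2\alpha_i+2b<2b(\gamma_i+2)$. So $G_\gamma$ represents $\mathbf x^{2\alpha}$, by Lemmas 2.3 and 2.5. For $p=0$ the only type is the empty one, and $G_\gamma$ is a single point.

*Step 2: passing from $p$ to $p+1$.* For $0\le p<P$, let
$$
X_p=\bigcup_{\gamma\in\Gamma_p}G_\gamma\times\{1\}\times Y_{n-2p-2,\,j_\gamma,\,b}\subset\mathbb R^n.
$$
We claim that
$$
W_p\subseteq\langle X_p\rangle+V_{p+1}.
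\tag{4.4}
$$

Consider a form (4.2), with $\alpha$ of type $\gamma$. If $g\ge b$ or $h\ge b$, it belongs to $V_{p+1}$.

Otherwise, apply Proposition 3.4 with $z=x_{2p+2}$, $Q=Q_{2p+2}$ and $d=s-|\alpha|-g\le j_\gamma$. Let $f$ be the resulting form. By Lemma 2.3(3), the set $G_\gamma\times Y_{n-2p-2,j_\gamma,b}$ represents $\mathbf x^{2\alpha}f$. Since $2g\le2b$, Lemma 2.3(2) with $v=x_{2p+1}$ gives
$$
\mathbf x^{2\alpha}x_{2p+1}^{2g}f\in\langle X_p\rangle.
$$
This form differs from (4.2) by a linear combination of the forms
$$
\mathbf x^{2\alpha}x_{2p+1}^{2g}x_{2p+2}^{2i}Q_{2p+2}^{d-i},\qquad i\ge b,
$$
and these lie in $V_{p+1}$. This proves (4.4).

*Step 3: the last space.* Let $\alpha\in\mathbb N^{2P}$ be admissible of type $\gamma$, and expand $Q_{2P}^{s-|\alpha|}$ into monomials. In each monomial, some variable $x_i$ with $i>2P$ has exponent at most $2s/(n-2P)\le2b$, possibly zero. The remaining factor involves the other $n-2P-1$ variables and has degree at most $2j_\gamma$. By Lemma 2.5, it is represented by $B_{n-2P-1,\,2j_\gamma+2b}$.

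For $\gamma\in\Gamma_P$ and $2P<i\le n$, take the set $G_\gamma\times B_{n-2P-1,\,2j_\gamma+2b}$ and insert a coordinate $1$ in position $i$. Let $X_P$ be the union of all these sets. Lemma 2.3 gives $V_P\subseteq\langle X_P\rangle$.

Together with (4.3) and (4.4), this shows that $\mathcal Z_{n,s}\subseteq\langle X\rangle$ for $X=X_0\cup\dots\cup X_P$. All points of $X$ have positive first coordinate.

*Step 4: counting the points.* Put
$$
\Sigma_p=\sum_{\gamma\in\Gamma_p}|G_\gamma|\;T_{n-2p,\,S-b|\gamma|}.
$$
Since $j_\gamma+9b=S-b|\gamma|$, formulas (3.2) and (2.2) give
$$
|X_p|\le2\,\Sigma_p\quad(p<P),\qquad |X_P|\le n2^n\,\Sigma_P.
\tag{4.5}
$$

For $p\le P$ and $1\le k\le S$, formulas (2.1) and (4.1) give
$$
\frac{T_{n-2p,k-1}}{T_{n-2p,k}}\le\Bigl(1+\frac{n}{4s}\Bigr)^{-1}\le e^{-n/(5s)},
$$
where the last inequality uses $n\le s$. Formula (2.1) also gives $T_{n-2p,S}\le(n/s)^{2p}\,T_{n,S}$. Writing $\kappa=e^{-20}$, we obtain
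$$
|G_\gamma|\;T_{n-2p,\,S-b|\gamma|}\le T_{n,S}\prod_{i=1}^{2p}202\,(\gamma_i+2)\,\kappa^{\gamma_i}.
$$
None of the $p$ pairs of entries of $\gamma$ is $(0,0)$. Hence $\Sigma_p\le\varepsilon^p\,T_{n,S}$, where
$$
\varepsilon=202^2\Biggl(\Bigl(\sum_{k\ge0}(k+2)\kappa^k\Bigr)^2-4\Biggr)\le202^2\cdot17\kappa<5^{-4}.
$$
Since $4P\ge n-5$, formula (4.5) yields
$$
|X|\le\Bigl(\frac{2}{1-\varepsilon}+n2^n5^{5-n}\Bigr)T_{n,S}\le4\,T_{n,S}.
$$
Finally, (2.1) and (4.1) give $T_{n,S}\le(1+n/s)^{9b}\,T_{n,s}\le e^{909}\,T_{n,s}$, and $4e^{909}<10^{400}$. ∎

### 4.2. Cubature formulas and subgeneric rank

A *cubature formula of degree $t$* for a measure $\mu$ is an identity $\int f\,d\mu=\sum_kw_kf(\mathbf a_k)$, with finitely many real nodes and real weights, valid for all polynomials $f$ of degree at most $t$.

**Corollary 4.2.** *Let $C$ be the constant of Theorem 4.1.*

1. *The minimal number of nodes on $S^{n-1}$ in a cubature formula of degree $2s+1$ for the uniform measure lies between $T_{n,s}$ and $2C\,T_{n,s}$.*
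2. *Let $\mu$ be a probability measure on $\mathbb R^m$ with a rotation-invariant density and finite moments. The minimal number of nodes in $\mathbb R^m$ in a cubature formula of degree $2s+1$ for $\mu$ lies between $\binom{m+s}{s}$ and $2C\binom{m+s}{s}$. For given $m$ and $s$, one set of nodes serves for all such $\mu$.*

*Proof.* For the lower bounds, suppose that there are fewer nodes. Then some nonzero form of degree $s$ in case (1), or some nonzero polynomial of degree at most $s$ in case (2), vanishes at all of them. The formula fails for its square.

For the upper bound in (1), the average of $(\mathbf u\cdot\mathbf x)^{2s}$ over $\mathbf u\in S^{n-1}$ is a multiple of $q_n^s$, so it lies in $\langle X\rangle$. Rescale the points of $X$ to unit length and compare coefficients. This gives a formula that is exact for forms of degree $2s$. Since $q_n=1$ on the sphere, it is also exact for forms of smaller even degree.

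For (2), take $n=m+1$. By rotation invariance, the form
$$
\int(x_1+u_1x_2+\dots+u_mx_n)^{2s}\,d\mu(\mathbf u)
$$
lies in $\mathcal Z_{n,s}$. Rescale the points of $X$ to have first coordinate $1$ and compare coefficients. This gives a formula of degree $2s$.

In both cases, averaging the formula with its reflection in the origin gives degree $2s+1$. ∎

**Corollary 4.3.** *If $n\ge2300$, the rank of $q_n^s$ is subgeneric for every $s\ge2$.*

*Proof.* By a dimension count, the generic rank is at least $T_{n,2s}/n$. By (2.2), the ratio $T_{n,2s}/T_{n,s}$ increases with $s$, and it equals $(n+2)(n+3)/12$ for $s=2$. So for $2\le s\le n$ the generic rank exceeds $nT_{n,s}/12>15\,T_{n,s}$, and Proposition 3.1 applies. For $s\ge n$ the ratio is at least $(3/2)^{n-1}>10^{400}n$, and Theorem 4.1 applies. ∎

### 4.3. Fixed exponent

Proposition 3.1 gives $\operatorname{rk}(q_n^s)=T_{n,s}+O_s(n^{s-1})$. Over $\mathbb C$ we can gain one more power of $n$. The argument generalizes the formula of A. H. Stroud used in [Fla24, section 5.1].

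**Theorem 4.4.** *For every fixed $s\ge3$, we have $\operatorname{rk}(q_n^s)=T_{n,s}+O_s(n^{s-2})$.*

*Proof.* We may assume that $n$ is large in terms of $s$. Put
$$
j=s-1,\qquad \ell=\sum_ix_i,\qquad P_k=\frac1{k!}\sum_ix_i^k,\qquad \pi(a)=\sum_ie^{ax_i}=n+a\ell+\sum_{k\ge2}a^kP_k.
$$
Let $\mathcal F$ be the span of the forms of degree $2s$ that are products of a power of $\ell$ and at most $s-2$ factors $P_k$ with $k\ge2$. Each such product is a linear combination of at most $n^{s-2}$ monomials, each in at most $s-1$ linear forms. So every element of $\mathcal F$ has rank $O_s(n^{s-2})$. We compute modulo $\mathcal F$.

For $\mathbf a\in\mathbb C^r$ and $c\in\mathbb C$, let
$$
M(\mathbf a;c)=\frac1{(2s)!}\sum_{i_1,\dots,i_r\ \text{distinct}}(c\ell+a_1x_{i_1}+\dots+a_rx_{i_r})^{2s}.
$$
By inclusion–exclusion, this is the component of degree $2s$ of
$$
e^{c\ell}\Bigl(\prod_k\pi(a_k)-\sum_{k<l}\pi(a_k+a_l)\prod_{i\ne k,l}\pi(a_i)+\cdots\Bigr),
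\tag{4.6}
$$
where the omitted terms are products of at most $r-2$ series $\pi$.

First let $r=j$, and write $\sigma=\sum a_k$ and $\tau=\sum a_k^2$. Then
$$
M(\mathbf a;c)\equiv(a_1\cdots a_j)^2\Bigl(\frac{c^2}{2}\ell^2P_2^j+c\sigma\,\ell P_3P_2^{j-1}+\tau P_4P_2^{j-1}+\frac{\sigma^2-\tau}{2}P_3^2P_2^{j-2}\Bigr).
$$
The expression in the large parentheses equals $\Lambda(c^2,\,c\sigma,\,\sigma^2,\,j\tau-\sigma^2)$ for a fixed linear map $\Lambda$ on $\mathbb C^4$.

Now let $r=s$ and $\mathbf a=(1,\dots,1)$, and put $R=\pi(1)-n-\ell$. Modulo $\mathcal F$, only the following part of (4.6) contributes:
$$
e^{c\ell}\Bigl(R^s+s(n+\ell)R^j-\tbinom s2\,\pi(2)\,\pi(1)^{j-1}\Bigr).
$$
In degree $2s$, the series $e^{c\ell}R^s$ gives $P_2^s$, and $e^{c\ell}R^j$ gives $\Lambda(c^2,cj,j^2,0)$. Differentiating in $c$, we see that $\ell e^{c\ell}R^j$ gives $\Lambda(2c,j,0,0)$. The series $e^{c\ell}\pi(2)\pi(1)^{j-1}$ gives $4\Lambda(c^2,cs,s^2,j-1)$. Therefore
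$$
M(1,\dots,1;c)\equiv P_2^s+s\,\Lambda(A_1,A_2,A_3,A_4),
$$
where
$$
A_1=(n-2j)c^2+2c,\quad A_2=j\bigl((n-2s)c+1\bigr),\quad A_3=j(nj-2s^2),\quad A_4=-2j(j-1).
$$
Expanding gives
$$
A_2^2-A_1A_3=j\,(2nc^2+4sc+j).
$$
Choose $c$ to be a root of this polynomial. For large $n$ we have $A_3\ne0$, and then $(A_1,A_2,A_3)=A_3(\beta^2,\beta,1)$ with $\beta=A_2/A_3$.

Let $\omega^2=-2j/A_3$ and $\delta=j\omega/(1-\omega)$. Take $\mathbf a=(1+\delta,1,\dots,1)\in\mathbb C^j$. For large $n$, both $\omega$ and $\delta$ are small, so $1+\delta$ and $\sigma=j+\delta$ are nonzero. Moreover, $\delta=\omega\sigma$, and so
$$
j\tau-\sigma^2=(j-1)\delta^2=\sigma^2A_4/A_3.
$$
It follows that
$$
M(\mathbf a;\beta\sigma)\equiv\frac{(1+\delta)^2\sigma^2}{A_3}\,\Lambda(A_1,A_2,A_3,A_4).
$$

Thus $q_n^s=2^sP_2^s$ is a linear combination of $M(1,\dots,1;c)$, $M(\mathbf a;\beta\sigma)$ and an element of $\mathcal F$. The first two forms involve at most $\binom ns$ and $(s-1)\binom n{s-1}$ distinct powers, respectively. The sum of these two numbers counts the monomials of degree $s$ involving at least $s-1$ variables, so it is at most $T_{n,s}$. With Proposition 2.1, this proves the statement. ∎

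By Proposition 3.1, the ratio $\operatorname{rk}(q_n^s)/T_{n,s}$ tends to $1$ whenever $s/n\to0$, and by Theorem 4.1 it is always bounded. We do not know its supremum, nor whether it tends to $1$ when $s$ is proportional to $n$. We also do not know whether the error term in Theorem 4.4 has the right order.
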